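\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\mmm}{{\bf m}}
\newcommand{\ppp}{\partial}
\newcommand{\ddd}{{\rm d}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Stab}{Stab}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Torelli conjectures and moduli of singularities]
{Torelli conjectures via involutions\\ and the global geometry of moduli of singularities}
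\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Three results on isolated hypersurface singularities are proved.
First, Hertling's conjecture on the stabilizer of a Brieskorn lattice implies both of his global Torelli conjectures, even if it is assumed only for involutions. It then also gives a Torelli theorem across different $\mu$-homotopy classes.
Second, the jets with a given Milnor number form an affine variety.
Third, its quotient, the moduli space $M_\mu$, need not be affine. It contains compact curves for infinitely many classes of surface singularities, and compact subvarieties of any dimension if more variables are allowed.
The Torelli conjectures themselves are not decided here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{c1}

\noindent
A {\it singularity} is a holomorphic germ $f:(\C^{n+1},0)\to(\C,0)$ with an isolated critical point at $0$. It has a Milnor lattice with Seifert form and monodromy, together called $ML(f)$, and a Brieskorn lattice $H_0''(f)$. Hertling conjectured that these data determine $f$ up to right equivalence \cite{He93}.

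In \cite{He02} and \cite{He11} he constructed moduli spaces $M_\mu$ and $M_\mu^{mar}$ for the unmarked and the marked singularities in one $\mu$-homotopy class. He formulated three conjectures, which are numbered 5.1, 5.3 and 5.4 in \cite{He11}.

\begin{list}{}{}
\item[(S)] Each automorphism of $ML(f)$ which preserves $H_0''(f)$ is, up to sign, induced by a symmetry of $f$.
\item[(M)] The period map $BL:M_\mu^{mar}\to D_{BL}$ is injective.
\item[(T)] The period map $LBL:M_\mu\to D_{BL}/G_\Z$ is injective.
\end{list}

\noindent
Throughout this paper, injectivity means injectivity on points. By \cite[lemma 5.5]{He11}, (M) is equivalent to the conjunction of (S) and (T). All three hold in modality $\leq 2$ \cite{He11}\cite{GH1}\cite{GH2}. Generic versions hold for large semiquasihomogeneous singularities \cite[theorem 5.6]{He11}.

Conjecture (S) concerns one singularity and one finite group, while (T) compares two singularities. The first result is that (T) is nevertheless a consequence of (S), and of a small part of it.

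\begin{theorem}[= \ref{t3.4}]\label{t1.1}
Suppose that (S) holds for involutions, for all singularities of multiplicity $3$ and sufficiently large corank. Then (S), (M) and (T) hold for all singularities. Moreover, any two singularities with isomorphic pairs $(ML,H_0'')$ are then right equivalent, whether or not they are assumed to be $\mu$-homotopic.
\end{theorem}

An isomorphism between the data of $f$ and of $g$ gives an involution for the sum $f(x)+g(y)$, which exchanges the two tensor factors. We show how a symmetry realizing this involution yields a coordinate change from $f$ to $g$.

The other two results are unconditional. The space $M_\mu$ is the quotient of a variety $C(k,f)$ of $k$-jets by the group of $k$-jets of coordinate changes. In \cite[section 3]{He11} this variety is seen to be quasiaffine.

\begin{theorem}[= \ref{t4.2}]\label{t1.2}
$C(k,f)$ is affine for every singularity $f$ and every $k\geq\mu+1$.
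\end{theorem}

For homogeneous polynomials, the isolated singularities are the complement of the discriminant. The proof of theorem \ref{t1.2} provides a substitute for the discriminant for every $\mu$. It is a section of an ample line bundle on a punctual Hilbert scheme.

All orbits in $C(k,f)$ are closed, and the quotient is geometric. So one may expect that $M_\mu$ is affine, too, and that singularities can be told apart by invariant functions of their coefficients. This is wrong.

\begin{theorem}[= \ref{t5.2} and \ref{t5.3}]\label{t1.3}
Let $\gamma\geq2$. The quasihomogeneous surface singularities with weights $(1,1,\gamma)$ and degree $2\gamma+1$ are classified by pointed hyperelliptic curves of genus $\gamma$. Their moduli space $M_\mu$ contains compact curves. In particular, there are inequivalent singularities in one $\mu$-homotopy class on which all holomorphic invariants agree.
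\end{theorem}

Here the degree is not divisible by one of the weights. For moduli of weighted hypersurfaces of Cartier degree see \cite{Bu}.

These results fall short of the main problem. We neither prove nor disprove (S), (M) or (T). Theorem \ref{t1.1} only reduces them to a narrower statement.

Section \ref{c2} collects the facts on Brieskorn lattices which are used. Section \ref{c3} proves theorem \ref{t1.1}. Sections \ref{c4} and \ref{c5} prove theorems \ref{t1.2} and \ref{t1.3}, and they can be read independently of it.

\section{Review on Brieskorn lattices and Thom--Sebastiani sums}\label{c2}

\noindent
We use the notations of \cite{He11}. Thus $\OO=\OO_{\C^{n+1},0}$ has the maximal ideal $\mmm$, and $\RR$ is the group of coordinate changes. The Jacobi ideal of $f$ is $J_f$. We put
$$Q_f:=\OO/J_f,\qquad \Omega_f:=\Omega^{n+1}_{\C^{n+1},0}/\ddd f\wedge\Omega^n_{\C^{n+1},0}.$$
Then $\Omega_f$ is free of rank one over $Q_f$, and we consider $Q_f$ as a subalgebra of $\End_\C(\Omega_f)$. If $f=g\circ\varphi$ with $\varphi\in\RR$, the induced isomorphism is $\varphi_{hom}:ML(f)\to ML(g)$.

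The Brieskorn lattice is a free module of rank $\mu$ over the discrete valuation ring $\C\{\{\ppp_\tau^{-1}\}\}$, and
\begin{equation}\label{2.1}
H_0''(f)/\ppp_\tau^{-1}H_0''(f)=\Omega_f ,
\end{equation}
see \cite[ch. 10]{He02}. Its sections generate the cohomology bundle near $\tau=0$.

\begin{definition}\label{t2.1}
Let $f$ and $g$ be singularities in the same number of variables.

(a) A {\it Hodge isometry} from $f$ to $g$ is an isomorphism $\phi:ML(f)\to ML(g)$ with $\phi(H_0''(f))=H_0''(g)$.

(b) It is {\it geometric} if $\phi=\pm\varphi_{hom}$ for some $\varphi\in\RR$ with $f=g\circ\varphi$.
\end{definition}

A Hodge isometry commutes with $\ppp_\tau^{-1}$. By \eqref{2.1} it induces a $\C$-linear isomorphism $\bar\phi:\Omega_f\to\Omega_g$. For $\phi=\varphi_{hom}$ this is $(\varphi^{-1})^*$. The Hodge isometries from $f$ to itself form the group $\Stab_{G_\Z(f)}(H_0''(f))$, which is finite \cite[section 5]{He11}. Conjecture (S) says that its elements are geometric.

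For $f=f(x)$ and $g=g(y)$ in disjoint sets of variables write $f\oplus g:=f(x)+g(y)$. Then $Q_{f\oplus g}=Q_f\otimes Q_g$, and the wedge product identifies $\Omega_f\otimes\Omega_g$ with $\Omega_{f\oplus g}$.

\begin{theorem}\label{t2.2}
{\rm (\cite[I.2.7]{AGV}, \cite{SS}, \cite[theorem 7.9]{GH2})}
There is a canonical isomorphism $Ml(f)\otimes Ml(g)\cong Ml(f\oplus g)$. It identifies the Seifert form of $f\oplus g$ with the tensor product of the Seifert forms, up to a sign which depends only on the numbers of variables. It identifies the Fourier--Laplace transform of $H_0''(f\oplus g)$ with the tensor product of the transforms of $H_0''(f)$ and $H_0''(g)$, and here the class of $\omega\wedge\eta$ corresponds to the tensor product of the classes of $\omega$ and $\eta$.
\end{theorem}

We need three consequences.

\begin{list}{}{}
\item[(i)] If $\phi_1$ and $\phi_2$ are Hodge isometries, then so is $\phi_1\otimes\phi_2$, and it induces $\bar\phi_1\otimes\bar\phi_2$.
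\item[(ii)] The exchange of $x$ and $y$ induces the flip of the tensor factors, up to sign.
\item[(iii)] As $\mu(z^2)=1$, the Hodge isometries of $f\oplus z^2$ are exactly the maps $\phi\otimes\id$, where $\phi$ is a Hodge isometry of $f$. If $\phi$ is geometric, then so is $\phi\otimes\id$.
\end{list}

\section{Torelli conjectures and involutions}\label{c3}

\noindent
The first lemma is a form of Tougeron's implicit function theorem \cite{To}. The second refines an argument in the proof of \cite[theorem 6.1 (g)]{He11}.

\begin{lemma}\label{t3.1}
Let $f\in\mmm^3$ and $e\in J_f^2$. There is a $\theta\in\RR$ with $f\circ\theta=f+e$ such that all components of $\theta-\id$ lie in $J_f$.
\end{lemma}

\begin{proof}
Let $v$ be the column of partial derivatives of $f$. Write $e=v^tHv$ and
$$f(x+u)=f(x)+u^tv+u^tB(x,u)u$$
with holomorphic matrices $H$ and $B$. As $f\in\mmm^3$, we can take $B(0,0)=0$. With the ansatz $u=A(x)v$ it is sufficient to solve
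$$A^t+A^tB(x,Av)A=H.$$
At $x=0$ this equation is $A^t=H(0)$. The implicit function theorem gives a holomorphic solution $A(x)$. The components of $u$ lie in $J_f\subset\mmm^2$, so $\theta(x):=x+u$ is a coordinate change.
\end{proof}

\begin{lemma}\label{t3.2}
Let $\psi$ be a Hodge isometry from $f$ to itself such that $\bar\psi$ is $Q_f$-linear. Then $\psi=\pm\id$.
\end{lemma}

\begin{proof}
The map $\bar\psi$ is multiplication by a unit of $Q_f$. This unit has finite order, so it is a constant $c\in\C^*$.

As $\psi$ has finite order, $H_0''(f)$ is the direct sum of the eigenspaces of $\psi$. They are finitely generated submodules. By \eqref{2.1}, an eigenspace $K$ with eigenvalue $\neq c$ satisfies $K=\ppp_\tau^{-1}K$, so $K=0$ by Nakayama's lemma. Hence $\psi$ acts as $c$ on $H_0''(f)$, and therefore on the cohomology bundle. It preserves a lattice, so $c=\pm1$.
\end{proof}

The next proposition is the heart of the reduction. Scherk's theorem \cite{Sch} says that $Q_f$ with the class of $f$ determines $f$. This would not be sufficient here, because we have to realize a given isomorphism, and not every automorphism of $Q_f$ comes from a symmetry.

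\begin{proposition}\label{t3.3}
Let $\phi$ be a Hodge isometry from $f$ to $g$, and let $h$ be any singularity. Put $F:=f\oplus g\oplus h$, where the summand $h$ may also be omitted. Then
$$\sigma:\ a\otimes b\otimes c\ \mapsto\ \phi^{-1}(b)\otimes\phi(a)\otimes c$$
is a Hodge isometry of $F$ with $\sigma^2=\id$. It is geometric if and only if $\phi$ is geometric.
\end{proposition}

\begin{proof}
Up to sign, $\sigma$ is the composition of $\phi\otimes\phi^{-1}\otimes\id$ with the exchange of the first two sets of variables. By (i) and (ii) in section \ref{c2} it is a Hodge isometry, and
\begin{equation}\label{3.1}
\bar\sigma(\omega\otimes\eta\otimes\zeta)=\pm\,\bar\phi^{-1}(\eta)\otimes\bar\phi(\omega)\otimes\zeta .
\end{equation}
Clearly $\sigma^2=\id$. If $\phi=\pm\varphi_{hom}$, then $\sigma$ is induced up to sign by $(x,y,z)\mapsto(\varphi^{-1}(y),\varphi(x),z)$.

Now suppose that $\sigma=\pm\Phi_{hom}$ with $F\circ\Phi=F$. We may assume $\mu(f)\geq2$, as the case $\mu(f)=1$ is trivial.

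\medskip
{\bf Step 1, the Jacobi algebras.}
We have $\bar\sigma=\pm(\Phi^{-1})^*$. Therefore
$$\bar\sigma^{-1}\circ q\circ\bar\sigma=\Phi^*(q)\in Q_F\qquad\textup{for }q\in Q_F .$$
For $b\in Q_g$ put $\chi(b):=\bar\phi^{-1}\circ b\circ\bar\phi\in\End(\Omega_f)$. By \eqref{3.1},
\begin{equation}\label{3.2}
\Phi^*(1\otimes b\otimes1)=\chi(b)\otimes1\otimes1 .
\end{equation}
The left hand side lies in $Q_f\otimes Q_g\otimes Q_h$. Hence $\chi(b)\in Q_f$. So $\chi:Q_g\to Q_f$ is an injective homomorphism between algebras of the same dimension, that is, an isomorphism. In the same way one obtains, for $a\in Q_f$ and $c\in Q_h$,
\begin{equation}\label{3.3}
\Phi^*(a\otimes1\otimes1)=1\otimes\chi^{-1}(a)\otimes1,\qquad
\Phi^*(1\otimes1\otimes c)=1\otimes1\otimes c .
\end{equation}

\medskip
{\bf Step 2, a coordinate change which induces $\chi$.}
The corank is the embedding dimension of the Jacobi algebra. So $f$ and $g$ have the same corank $r\geq1$. By the splitting lemma we may assume
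$$f=f'(x')+q(x''),\qquad g=g'(y')+q(y''),$$
where $q$ is a sum of squares and $f',g'$ have $r$ variables and multiplicity $\geq3$. Then $Q_f=Q_{f'}$ and $Q_g=Q_{g'}$.

Let $\iota(x'):=(x',0,0,0,0)$, in the coordinates $(x',x'',y',y'',z)$. Then $\iota^*$ induces the homomorphism
$$Q_F\to Q_f,\qquad a\otimes b\otimes c\mapsto a\cdot b(0)\cdot c(0).$$
Write $\Phi\circ\iota=(u',u'',v',v'',w)$. By \eqref{3.3}, all components of $u'$, $u''$ and $w$ lie in $J_{f'}$. The components of $v''$ also lie in $J_{f'}$, because the coordinates $y''$ vanish in $Q_g$. By \eqref{3.2}, the pull back by $v'$ induces $\chi$. As the Jacobi ideals of $f'$ and $g'$ lie in the squares of the maximal ideals, $v'$ is a coordinate change of $(\C^r,0)$.

The equation $F\circ\iota=F\circ\Phi\circ\iota$ reads
$$f'=g'\circ v'+\big(f(u',u'')+q(v'')+h(w)\big).$$
The germs $f$, $q$ and $h$ vanish to second order, so the bracket lies in $J_{f'}^2$. Lemma \ref{t3.1} gives a coordinate change $\theta$ with $g'\circ v'=f'\circ\theta$ which induces the identity on $Q_{f'}$. Put $\varphi:=(v'\circ\theta^{-1})\times\id$. Then $f=g\circ\varphi$, and $\varphi^*:Q_g\to Q_f$ is $\chi$.

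\medskip
{\bf Step 3, comparison of $\phi$ and $\varphi_{hom}$.}
The Hodge isometry $\psi:=\varphi_{hom}^{-1}\circ\phi$ of $f$ induces $\bar\psi=\varphi^*\circ\bar\phi$. For $b\in Q_g$ and $\omega\in\Omega_f$,
$$\bar\psi(\chi(b)\,\omega)=\varphi^*(b\,\bar\phi(\omega))=\chi(b)\,\bar\psi(\omega).$$
So $\bar\psi$ is $Q_f$-linear. Lemma \ref{t3.2} gives $\phi=\pm\varphi_{hom}$.
\end{proof}

\begin{theorem}\label{t3.4}
Fix any $r_0\geq1$. The following statements are equivalent.

(a) (M) holds for all $\mu$-homotopy classes.

(b) (S) holds for all singularities.

(c) For each singularity of multiplicity $3$ and corank $\geq r_0$, each Hodge isometry $\sigma$ with $\sigma^2=\id$ is geometric.

(d) Each Hodge isometry between any two singularities is geometric.

\noindent
They imply (T) for all $\mu$-homotopy classes.
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b): A Hodge isometry $\psi$ of $f$ gives two marked singularities $(f,\pm\id)$ and $(f,\pm\psi)$ with the same period point. By (a) they are right equivalent, which means that $\psi$ is geometric.

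(b) $\Rightarrow$ (c) is trivial.

(c) $\Rightarrow$ (d): Let $\phi$ be a Hodge isometry from $f$ to $g$. Apply proposition \ref{t3.3} with $h=z_1^3+\dots+z_{r_0}^3$. By the splitting lemma, $F$ is right equivalent to an iterated suspension of a singularity $F'$ of multiplicity $3$ and corank $\geq r_0$. By (iii) in section \ref{c2}, $\sigma$ comes from a Hodge isometry $\sigma'$ of $F'$ with $\sigma'^2=\id$. By (c), $\sigma'$ is geometric. Hence $\sigma$ is geometric, and so is $\phi$.

(d) $\Rightarrow$ (a): If $(f,\pm\rho)$ and $(g,\pm\rho')$ have the same period point, then $\rho'^{-1}\circ\rho$ is a Hodge isometry. By (d) it is $\pm\varphi_{hom}$ with $f=g\circ\varphi$. So the two marked singularities are right equivalent.

Finally, (d) contains (T).
\end{proof}

\begin{remarks}\label{t3.5}
(i) Statement (d) is a priori stronger than (M), as $f$ and $g$ are not required to be $\mu$-homotopic. So (M) predicts that the $\mu$-homotopy class, and also the multiplicity, can be read off from $(ML(f),H_0''(f))$. Two inequivalent singularities with isomorphic data would refute (M), even if they lie in different classes.

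(ii) Proposition \ref{t3.3} works within any class of singularities which is closed under $\oplus$. For example, (S) for involutions of all homogeneous singularities of degree $d$ implies that all Hodge isometries between such singularities are geometric.

(iii) The generic Torelli theorem in \cite[theorem 5.6]{He11} requires the singularities to be large. Theorem \ref{t3.4} shows that the non-generic problem does not become easier in large corank.
\end{remarks}

\section{The jets with given Milnor number form an affine variety}\label{c4}

\noindent
Fix $\mu\geq1$ and $k\geq\mu+1$. Identify $W:=\mmm^2/\mmm^{k+1}$ with a space of polynomials of degree $\leq k$. The set
$$C:=\{g\in W\,|\,\mu(g)=\mu\}$$
is locally closed, and $C(k,f)$ is its connected component through $j_kf$ \cite[section 3]{He11}. All varieties carry the reduced structure.

For $g\in W$ choose polynomials $a_{ij}(x,y)$, depending linearly on $g$, with
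$$\frac{\ppp g}{\ppp x_i}(x)-\frac{\ppp g}{\ppp x_i}(y)=\sum_{j=0}^n a_{ij}(x,y)(x_j-y_j).$$
The polynomial $B_g(x,y):=\det(a_{ij})$ is the {\it B\'ezoutian} of the gradient of $g$. We use two classical facts about germs $h_0,\dots,h_n\in\mmm$ for which $A:=\OO/(h_0,\dots,h_n)$ is finite dimensional.

\begin{list}{}{}
\item[(i)] If $h_i=\sum_jc_{ij}x_j$, then $\det(c_{ij})$ spans the socle of $A$, which is one-dimensional \cite{Wi}\cite{ScSt}.
\item[(ii)] The B\'ezoutian of $(h_0,\dots,h_n)$, as an element of $A\otimes A$, defines an isomorphism $A^*\to A$ \cite{ScSt}.
\end{list}

Each ideal $I\subset\OO$ of colength $\mu$ contains $\mmm^\mu$. So these ideals form a closed subvariety $\HH$ of the Grassmannian of $\mu$-dimensional quotients of $\OO/\mmm^\mu$. Let $\QQ$ be the tautological bundle on $\HH$, with fibers $\OO/I$. Its determinant is ample. Consider the closed subvariety
$$Z:=\{(g,I)\in W\times\HH\,|\,J_g\subset I\}.$$
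The B\'ezoutian defines a regular section of $\QQ\otimes\QQ={\rm Hom}(\QQ^*,\QQ)$ on $Z$. Its determinant is a section
$$\delta\in H^0\big(Z,(\det\QQ)^{\otimes2}\big).$$

\begin{lemma}\label{t4.1}
For $(g,I)\in Z$ one has $\delta(g,I)\neq0$ if and only if $I=J_g$.
\end{lemma}

\begin{proof}
If $I=J_g$, then $\delta(g,I)\neq0$ by (ii).

Suppose $\delta(g,I)\neq0$. Evaluation at $0$ is a nonzero element of $(\OO/I)^*$. Its image in $\OO/I$ is the class of $B_g(x,0)$. Hence $B_g(x,0)\notin I$. Put
$$h_i:=\frac{\ppp g}{\ppp x_i}+x_i^{k+1}=\sum_j c_{ij}x_j,$$
where $c_{ii}:=a_{ii}(x,0)+x_i^k$ and $c_{ij}:=a_{ij}(x,0)$ for $i\neq j$. The leading form of $h_i$ is $x_i^{k+1}$. So the $h_i$ have finitely many common zeros, and $A:=\OO/(h_0,\dots,h_n)$ is finite dimensional.

As $\mmm^k\subset I$, the $h_i$ lie in $I$, and $\det(c_{ij})\equiv B_g(x,0)$ modulo $I$. By (i), the image of $I$ in $A$ does not contain the socle. But each nonzero ideal of $A$ contains the socle. Therefore
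$$I=(h_0,\dots,h_n)\subset J_g+\mmm^{k+1}\subset J_g+\mmm I .$$
Nakayama's lemma gives $I=J_g$.
\end{proof}

\begin{theorem}\label{t4.2}
The variety $C$ is affine, and so is each $C(k,f)$.
\end{theorem}

\begin{proof}
$Z$ is closed in $W\times\HH$, where $W$ is affine and $\HH$ is projective. So $\det\QQ$ is ample on $Z$, and $Z_\delta:=\{\delta\neq0\}$ is affine.

By lemma \ref{t4.1} the projection $Z_\delta\to W$ is a bijection onto $C$. For $g\in C$, the subspace $J_g/\mmm^\mu$ is the image of the linear map
$$(\OO/\mmm^\mu)^{n+1}\to\OO/\mmm^\mu,\qquad (u_i)\mapsto\sum_iu_i\,\frac{\ppp g}{\ppp x_i}.$$
This map has constant rank on $C$. Hence the inverse $g\mapsto(g,J_g)$ is a morphism, and $C\cong Z_\delta$.
\end{proof}

\begin{corollary}\label{t4.3}
(a) Let $X$ be an irreducible affine variety and $X\to W$ a morphism whose generic member has Milnor number $\mu$. Then the open set where the Milnor number is $\mu$ is affine. In particular its complement is empty or of pure codimension one.

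(b) The spaces $C^{mar}(k,f)$ and $C^{smar}(k,f)$ of \cite[theorem 4.3]{He11} are Stein.
\end{corollary}

\begin{proof}
(a) The open set is the fiber product $X\times_WC$ of affine varieties. The complement of a dense affine open subset has pure codimension one.

(b) They are covering spaces of $C(k,f)$, and coverings of Stein spaces are Stein \cite{St}.
\end{proof}

\section{Compact subvarieties of the moduli spaces}\label{c5}

\noindent
Fix $\gamma\geq2$, and give the coordinates $(x_0,x_1,y)$ the weights $(1,1,\gamma)$. As $3\gamma>2\gamma+1$, each quasihomogeneous polynomial of degree $2\gamma+1$ has the form
\begin{equation}\label{5.1}
f=\ell\,y^2+2a\,y+b .
\end{equation}
Here $\ell$, $a$ and $b$ are binary forms in $x=(x_0,x_1)$ of degrees $1$, $\gamma+1$ and $2\gamma+1$. Put $D:=a^2-\ell b$. Then
\begin{equation}\label{5.2}
\ell f=(\ell y+a)^2-D .
\end{equation}
A substitution $y\mapsto y+c(x)$, with $c$ of degree $\gamma$, replaces $a$ by $a+\ell c$ and does not change $\ell$ and $D$.

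\begin{lemma}\label{t5.1}
The polynomial \eqref{5.1} has an isolated singularity if and only if $\ell\neq0$ and $D$ has $2\gamma+2$ distinct roots. Then $\mu(f)=4\gamma(\gamma+1)$.
\end{lemma}

\begin{proof}
If $\ell=0$, the $y$-axis is critical. Let $\ell\neq0$. By Euler's formula all critical points lie on $\{f=0\}$.

On $\{\ell\neq0\}$ we can use $x$ and $w:=\ell y+a$ as coordinates. There $\{f=0\}$ is the surface $w^2=D$. So critical points with $\ell\neq0$ exist if and only if $D$ has a multiple root different from the root of $\ell$.

For the points with $\ell=0$ we may assume $\ell=x_1$ and $a=\alpha x_0^{\gamma+1}$. Write $D=\sum_jd_jx_0^{2\gamma+2-j}x_1^j$. Then $d_0=\alpha^2$, and on $\{x_1=0\}$
\begin{align*}
\ppp_yf&=2\alpha x_0^{\gamma+1},\\
\ppp_{x_0}f&=2(\gamma+1)\alpha x_0^\gamma y-(2\gamma+1)d_1x_0^{2\gamma},\\
\ppp_{x_1}f&=y^2-d_2x_0^{2\gamma}.
\end{align*}
These have a common zero $(x_0,y)\neq0$ if and only if $d_0=d_1=0$, that is, if and only if $\ell^2$ divides $D$.

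The weights give $\mu=(2\gamma)^2\cdot\frac{\gamma+1}{\gamma}$.
\end{proof}

The point of the lemma is that $\ell$ may divide $D$. The root of $\ell$ can cross the roots of $D$ without any degeneration of $f$.

These singularities form a Zariski open subset of a vector space, so they lie in one $\mu$-homotopy class. Let $M_\mu$ be its moduli space. To $f$ we attach the hyperelliptic curve
$$E:=\{w^2=D(x)\}\subset\P(1,1,\gamma+1)$$
of genus $\gamma$, and the point $P\in E$ at which $\ell=0$ and $w=a$.

\begin{theorem}\label{t5.2}
(a) The map $f\mapsto(E,P)$ is a bijection from the right equivalence classes of isolated singularities \eqref{5.1} to the isomorphism classes of pointed hyperelliptic curves of genus $\gamma$.

(b) For each hyperelliptic curve $E$ of genus $\gamma$ the resulting map $E\to M_\mu$ is holomorphic. Its fibers are the orbits of the finite group $\Aut(E)$. So its image is a compact curve.
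\end{theorem}

\begin{proof}
(a) Let $D$ and $P$ be given. Choose $\ell\neq0$ and $a$ such that $\ell=0$ and $w=a$ at $P$. Then $\ell$ divides $a^2-D$, and \eqref{5.2} defines a polynomial $f$. So the map is surjective.

Another choice of $a$ changes $f$ by a substitution $y\mapsto y+c(x)$. Replacing $\ell$ by $\lambda\ell$ gives $\lambda^{-1}f(x,\lambda y)$, which is right equivalent to $f$ by quasihomogeneity. Each isomorphism of hyperelliptic curves has the form $(x,w)\mapsto(Ax,w)$ with $A\in GL_2(\C)$. Hence isomorphic pointed curves give right equivalent singularities.

For the converse consider the normal surface singularity $X=\{f=0\}$. By \cite{OW} its minimal good resolution is star-shaped. The central curve is $(X-\{0\})/\C^*$, and a chain of rational curves is attached to it at each orbit with nontrivial isotropy group. By \eqref{5.2} the central curve is birational to $E$, hence isomorphic to $E$. It is the only exceptional curve of positive genus.

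The only orbit with nontrivial isotropy group is the $y$-axis. Call the corresponding point $P'\in E$. On the slice $y=1$ we have $f=\ell+O(|x|^{\gamma+1})$. So the branch of $X$ in this slice is tangent to $\{\ell=0\}$, and $P'$ lies over the root of $\ell$. Thus $P'$ is $P$ or its image under the hyperelliptic involution. In both cases $(E,P')\cong(E,P)$. Therefore the germ $(X,0)$ determines the pointed curve.

(b) On the chart $x_0\neq0$ of $E$ write $P=(1:t:w)$, and choose $\ell=x_1-tx_0$ and $a=wx_0^{\gamma+1}$. Then the coefficients of $f$ are holomorphic in $P$. So we obtain a holomorphic map from this chart to $C(k,f)$, and then to its quotient $M_\mu$. The chart $x_1\neq0$ is treated in the same way. By (a) the two maps glue, and the fibers are as claimed.
\end{proof}

Moving a marked point on a fixed curve is the familiar source of compact families of curves, going back to Kodaira \cite{Ko}. Here it occurs inside one $\mu$-homotopy class.

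\begin{corollary}\label{t5.3}
(a) The space $M_\mu$ of theorem \ref{t5.2} is neither quasiaffine nor Stein. Each holomorphic function on $C(k,f)$ which is invariant under coordinate changes is constant on the singularities attached to a fixed curve $E$.

(b) There is no holomorphic $\mu$-constant family in the sense of \cite[definition 2.1]{He11} whose base maps properly onto $M_\mu$.

(c) For each $r\geq1$ there is a $\mu$-homotopy class in $3r$ variables whose moduli space contains a compact subvariety of dimension $r$.
\end{corollary}

\begin{proof}
(a) Such a function defines a holomorphic function on the compact curve $E$.

(b) The preimage of a compact curve would be a compact analytic set. It has finitely many connected components, and the Taylor coefficients of the family are constant on each of them. So its image would be finite.

(c) Let $f_P$ be a local holomorphic family as in the proof of theorem \ref{t5.2} (b), and let $\xi_P$ be its derivative with respect to a local coordinate on $E$. Suppose that $\xi_P\in J_{f_P}$ for all $P$ in a disk. On a smaller disk we could write $\xi_P=\theta_P(f_P)$, with vector fields $\theta_P$ of weighted degree $0$ which depend holomorphically on $P$. They vanish at the origin, and their flow would trivialize the family. This contradicts theorem \ref{t5.2} (b). So the class of $\xi_P$ in $Q_{f_P}$ is nonzero for some $P$. It lies in the maximal ideal.

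The sums $f_{P_1}\oplus\dots\oplus f_{P_r}$ define a holomorphic map from $E^r$ to the moduli space of their $\mu$-homotopy class. At the point $(P,\dots,P)$ the $r$ partial derivatives of this family are the elements $1\otimes\dots\otimes\xi_P\otimes\dots\otimes1$ of $Q_{f_P}^{\otimes r}$. They are linearly independent. So the classifying map to the base of a semiuniversal unfolding is an immersion there. The moduli space is locally the quotient of the $\mu$-constant stratum by a finite group \cite[theorem 7.2]{He11}. Hence the image of $E^r$, which is a compact analytic set, has dimension $r$.
\end{proof}

\end{document}
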